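# ABSOLUTE MEASUREMENT OF QUANTUM EFFICIENCY WITH SQUEEZED VACUUM AT ANY GAIN AND WITH AN UNKNOWN BACKGROUND

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that two single-photon detectors can be calibrated absolutely with twin beams when neither the statistics of the pairs nor the unpaired background is known. Provided that the backgrounds are independent of each other and of the pairs, the counts recorded behind variable attenuators determine both quantum efficiencies. The only exception is a pair number that is Poissonian up to an additive constant. For squeezed vacuum with any gain and any Schmidt spectrum, we construct a null method that treats the dead-time effect exactly and has a unique solution. The number of pulses it needs has the best possible scaling with the accuracy and the number of modes, up to logarithmic factors. For analog detectors, the efficiency follows from a closed background-free formula.

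## 1. Introduction

The quantum efficiency (QE) of a photodetector is the probability that an incident photon produces a registered photoelectron. An analog detector reports the number of photoelectrons in a pulse, while a single-photon detector reports only whether there was at least one. Conventional calibration of either type is traced to a radiometric standard. Parametric down-conversion (PDC) makes the standard unnecessary, because its signal and idler beams contain equal numbers of photons. In practice, however, each detector also receives light that has no partner in the other channel, and this light imitates a loss.

### 1.1. Coincidence and difference-signal methods

Let $p_s$, $p_i$ and $p_c$ be the probabilities per pulse of a signal count, an idler count and a coincidence. The Klyshko method [1, 2] gives the QE of the idler channel at low flux as $\eta_i=p_c/p_s$. The difference-signal method [3–5] uses the noise reduction factor $NRF=\mathrm{Var}(N_-)/\langle N_+\rangle$, where $N_\mp$ are the difference and the sum of the photocount numbers. For balanced linear detectors, $NRF=1-\eta$.

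Agafonov *et al.* [6] adapted the second method to single-photon detectors and showed experimentally that it agrees with the first. For balanced channels, their dead-time formula is

$$NRF\approx1-\eta-\tfrac14\langle N_+\rangle(1-\eta)(2-\eta).\tag{1}$$

It is of first order in the counting rate and assumes Poissonian pairs. The background has to be measured with the PDC eliminated. Such a measurement misses the unmatched PDC modes [7], which disappear together with the pairs.

### 1.2. Methods based on the full photocount statistics

Worsley *et al.* [8] allowed arbitrary pair statistics by using photon-number-resolving detectors. They found states for which a loss in one beam reproduces a Poissonian background in the other. From this they concluded that efficiency and background cannot be fitted together, and they measured the background separately.

Peřina *et al.* [9] did separate the two, by describing the pairs and both backgrounds with three sets of equally populated thermal modes. This is the closest earlier work. Mode reconstruction [10] and recent experiments [11, 12] also fit parametric models to number-resolved data. Cohen *et al.* [13] calibrated one single-photon detector with a variable attenuator, for a specified squeezed state and attenuation-independent dark counts.

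The present work needs no photon-number resolution, no parametric model and no background measurement. Section 2 finds exactly when loss can be separated from background. Section 3 gives a procedure that does it, and Section 4 treats analog detectors. No experiment is reported.

Two tools are borrowed. Scanning no-count probabilities with attenuators is known from photon-statistics reconstruction [14]. Removing independent noise through mixed logarithmic derivatives or mixed cumulants is classical in regression with errors in both variables [15–17]. There, the slope can be found if the common variable is not Gaussian [16]. The slope corresponds only to the ratio $\eta_s/\eta_i$, whereas calibration requires the absolute scale.

## 2. Photon-counting detectors with dead time and background

Let the pulses be independent and identically prepared, each containing $n$ pairs with the generating function $F(z)=\langle z^n\rangle$. Attenuators with transmissions $x$ and $y$ are placed in the two channels. The paired photons independently produce photoelectrons with probabilities $\eta_sx$ and $\eta_iy$. As in Ref. [6], $\eta_{s,i}\in(0,1]$ are the total QEs of the channels for the matched modes. The transmissions are relative quantities, so they require no standard.

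Each detector also sees a background of dark counts, fluorescence and unmatched modes. *The two backgrounds are assumed independent of each other and of the pairs.* Their probabilities $d_s(x)$ and $d_i(y)$ of giving no photoelectron are arbitrary unknown positive functions.

The dead time exceeds the pulse duration, so any nonzero number of photoelectrons gives one count. Gates that open before both detectors have recovered are discarded. With $u=1-\eta_sx$ and $v=1-\eta_iy$, the no-count probabilities are

$$q_s\equiv1-p_s=d_sF(u),\qquad q_i\equiv1-p_i=d_iF(v),$$

$$q\equiv1-p_s-p_i+p_c=d_sd_iF(uv).\tag{2}$$

The backgrounds therefore cancel from

$$L(x,y)\equiv\ln\frac{q}{q_sq_i}=f(uv)-f(u)-f(v),\qquad f\equiv\ln F.\tag{3}$$

Equation (3) holds at any counting rate.

For squeezed vacuum with mean photon numbers $N_k$ in the Schmidt modes, $0<\sum_kN_k<\infty$, one has $F(z)=\prod_k(1-\lambda_k)/(1-\lambda_kz)$, where $\lambda_k=N_k/(1+N_k)$. Hence

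$$f(z)=\sum_{m\ge1}w_m(z^m-1),\qquad w_m=\frac1m\sum_k\lambda_k^m>0.\tag{4}$$

Statistically, the pairs arrive in independent groups of size $m$, and the number of such groups is Poissonian with mean $w_m$. Writing $a_m(t)=1-(1-t)^m$ for the probability that $m$ photons cause a count, we obtain

$$L(x,y)=\sum_{m\ge1}w_m\,a_m(\eta_sx)\,a_m(\eta_iy).\tag{5}$$

### 2.1. Known background

Consider first the situation of Ref. [6]: there are no attenuators, and $d_{s,i}$ are known and have been divided out of Eq. (2). *For any gain and any Schmidt spectrum,*

$$1-\frac{1/q-1/q_i}{1/q_s-1}\ \le\ \eta_i\ \le\ \frac{\ln(q/q_sq_i)}{-\ln q_s}.\tag{6}$$

The upper bound follows from Eq. (5), since $a_m(\eta_i)\ge\eta_i$ and $-\ln q_s=\sum_mw_ma_m(\eta_s)$. It is an equality for Poissonian pairs, where only $w_1$ is present. In that case it replaces Eq. (1) to all orders in the counting rate.

For the lower bound, put $X=1/q_s$, $Y=1/q_i$ and $Z=1/q$. These quantities multiply when independent sources are combined, and $Z\ge X\ge1$, $Y\ge1$. One mode satisfies $Z-Y\ge(1-\eta_i)(X-1)$ with equality. If two sources satisfy this inequality, then

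$$Z_1Z_2-Y_1Y_2=(Z_1-Y_1)Z_2+Y_1(Z_2-Y_2)\ge(1-\eta_i)(X_1X_2-1).$$

Induction on the number of modes, and a limit if it is infinite, gives the bound.

### 2.2. Unknown background

Now let $F$, $d_s$ and $d_i$ all be unknown, with $F$ any generating function.

*Unless $n$ is a constant plus a Poissonian variable, the function $L(x,y)$ determines $\eta_s$ and $\eta_i$ uniquely. In the exceptional case, all larger efficiencies fit the data equally well, even if photon numbers are resolved.*

To prove this, note that $f$ is analytic on $(0,1)$. For $0<x,y<1$, Eq. (3) gives

$$R\equiv\partial_x\partial_yL=\eta_s\eta_i\,g(uv),\qquad g(z)\equiv\big(zf'(z)\big)'.\tag{7}$$

If $g$ is not constant, the zeros of $g'$ are isolated. There is then an open set of settings on which $\partial_yR\ne0$, and on it

$$\frac{\partial_xR}{\partial_yR}=\frac{1/\eta_i-y}{1/\eta_s-x}.\tag{8}$$

Any other source and efficiencies producing the same $L$ must satisfy Eq. (8) on the same set. Two rational functions of this form agree on an open set only if their zeros and poles coincide. Both efficiencies are thus fixed.

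If $g$ equals a constant $\mu$, integration gives $F(z)=z^{n_0}e^{\mu(z-1)}$. This is a generating function only for $\mu\ge0$ and integer $n_0\ge0$, which is the stated exception.

In that case the $n_0$ fixed pairs give independent binomial counts in the two channels, and these can be assigned to the backgrounds. At $x=y=1$, the remaining pairs give independent Poissonian numbers of double, signal-only and idler-only events. Their means are $\nu$, $\nu(1/\eta_i-1)$ and $\nu(1/\eta_s-1)$, with $\nu=\mu\eta_s\eta_i$. Raising the efficiencies at fixed $\nu$ lowers the last two means, and extra Poissonian background light restores them. The photoelectron statistics are then unchanged, also after attenuation. This completes the proof.

The ambiguity noticed in Ref. [8] is therefore confined to one family of distributions. Squeezed vacuum never belongs to it, because $g(z)=\sum_mm^2w_mz^{m-1}$ and $w_2>0$.

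## 3. Null method

Equation (8) contains third derivatives of measured data. For squeezed vacuum they can be avoided by two null measurements, each using a few values of $L$.

Let the attenuators be preset to $t_s$ and $t_i$, and put $\alpha=\eta_st_s$, $\beta=\eta_it_i$. In this section, $x$ and $y$ are counted relative to the presets, so that $L=\sum_mw_ma_m(\alpha x)a_m(\beta y)$.

### 3.1. Balancing the channels

The singles rates cannot be used for balancing, since they contain the backgrounds. Instead, an attenuation of one half is moved from one channel to the other:

$$S=L(1,\tfrac12)-L(\tfrac12,1).\tag{9}$$

*The quantity $S$ has the sign of $\beta-\alpha$, and*

$$|S|\ge\tfrac12w_2\,\alpha\beta\,|\beta-\alpha|.\tag{10}$$

Indeed, with $\rho_m(t)=a_m(t/2)/a_m(t)$,

$$S=\sum_mw_ma_m(\alpha)a_m(\beta)\,[\rho_m(\beta)-\rho_m(\alpha)].$$

The term $m=1$ vanishes. For $m\ge2$, the function

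$$E_m(t)\equiv\frac{t\,a_m'(t)}{a_m(t)}=\frac{m}{\sum_{j=0}^{m-1}(1-t)^{-j}}$$

strictly decreases on $(0,1)$, so $t(\ln\rho_m)'=E_m(t/2)-E_m(t)>0$. Every remaining term thus has the sign of $\beta-\alpha$. The term $m=2$ equals $w_2\alpha\beta(\beta-\alpha)/2$, which proves Eq. (10).

One preset is lowered until $S=0$. The two channels then have a common, still unknown, efficiency $\eta$.

### 3.2. Finding the absolute scale

For a trial efficiency $h\in[0,1]$, define

$$x\oplus y=x+y-hxy.\tag{11}$$

When $h=\eta$, this rule multiplies the probabilities of missing a photon: $1-\eta(x\oplus y)=(1-\eta x)(1-\eta y)$. Equation (3) then allows $f(u^2v)-2f(u)-f(v)$ to be assembled in two ways, by grouping $u^2v$ as $(u^2)v$ or as $u(uv)$. Their difference is

$$D(h)=L(x\oplus x,\,y)+L(x,x)-L(x,\,x\oplus y)-L(x,y).\tag{12}$$

We fix $x=1/4$ and $y=3/4$. The other two settings are then $x\oplus x=1/2-h/16$ and $x\oplus y=1-3h/16$. The main result is the following.

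*For any gain, any Schmidt spectrum and any independent backgrounds, $D(h)$ has the sign of $\eta-h$ throughout $0\le h\le1$. Its only zero is $h=\eta$, and*

$$|D(h)|\ge\tfrac{9}{256}\,w_2\,\eta^3\,|\eta-h|.\tag{13}$$

The QEs are therefore $\eta_s=h/t_s$ and $\eta_i=h/t_i$, with $h$ taken at the null.

For the proof, write $D=\sum_mw_mD_m$ and put $u=1-\eta x$, $v=1-\eta y$, $c=(h-\eta)x$. For $x\le t\le y$ and $r=1-\eta t$, one has $1-\eta(x\oplus t)=ur+c(1-r)$. Hence

$$a_m\big(\eta(x\oplus t)\big)=1-(ur)^m-(1-r^m)H_m(r),$$

$$H_m(r)\equiv\frac{[ur+c(1-r)]^m-(ur)^m}{1-r^m}.\tag{14}$$

On substitution into Eq. (12), the terms without $H_m$ cancel, leaving

$$D_m=(1-u^m)(1-v^m)\,[H_m(v)-H_m(u)].\tag{15}$$

Since $H_1=c$, we have $D_1=0$. For $m\ge2$, we represent $H_m$ as

$$H_m(r)=m\int_0^c\left[\frac{ur+s(1-r)}{1+r}\right]^{m-1}\frac{(1+r)^{m-1}}{1+r+\dots+r^{m-1}}\;ds.\tag{16}$$

Three facts hold for $v\le r\le u$ and for $s$ between $0$ and $c$.

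1. The bracket is nonnegative. Indeed, $s=(h'-\eta)x$ for some $h'\in[0,1]$, so its numerator is $1-\eta(x+t-h'xt)$, and $x+t\le1$.
2. The bracket strictly increases with $r$. Its derivative is $(u-2s)/(1+r)^2$, and $u-2s=1-(2h'-\eta)x\ge1/2$.
3. The last factor does not decrease with $r$. With $\tau=(1-r)/(1+r)$, its reciprocal is $[(1+\tau)^m-(1-\tau)^m]/(2^m\tau)$. This is a polynomial in $\tau$ with nonnegative coefficients, and $\tau$ decreases with $r$.

The integrand thus strictly increases with $r$. As $v<u$, every $D_m$ with $m\ge2$ has the sign of $-c$, which is that of $\eta-h$.

Finally, $H_2(r)=c[2ur+c(1-r)]/(1+r)$ gives

$$D_2=2(\eta-h)\,\eta^3x^2y(y-x)(1-hx).\tag{17}$$

Here $x^2y(y-x)=3/128$ and $1-hx\ge3/4$. Keeping only this term proves Eq. (13).

### 3.3. The number of pulses

Suppose that $\eta_{s,i}\ge\eta_0>0$, that all $N_k\le N_{\max}$, and that $q\ge q_0>0$ at all settings. *Both QEs are obtained with error at most $\delta$, with probability at least $1-\gamma$, from*

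$$K=O\!\left(\frac{J\ln(J/\gamma)}{w_2^2\,\delta^2}\right),\qquad J=O\!\left(\ln\frac1\delta\right),\tag{18}$$

*pulses. The constants depend only on $\eta_0$, $N_{\max}$ and $q_0$.* In planning a measurement, any lower bound may be used for $w_2$.

Each null is located by $J$ bisection steps. Assume for the moment that every measured $L$ is accurate to $\epsilon\le1$.

For balancing, take $t_s=\min(1,1-\theta)$ and $t_i=\min(1,1+\theta)$ with $|\theta|\le1-\eta_0$. On this interval $\alpha,\beta\ge\eta_0^2$, and $\beta-\alpha$ has a zero and increases with slope at most one. By Eq. (10), the measured sign of $S$ is correct unless $|\beta-\alpha|\le4\epsilon/(w_2\eta_0^4)$. Bisection in $\theta$ therefore ends with

$$|\beta-\alpha|\le\delta_1\equiv\frac{4\epsilon}{w_2\eta_0^4}+2^{1-J}.$$

In Eq. (12), the term $m=1$ vanishes even for $\alpha\ne\beta$. For the other terms we use $|a_m'|\le m$ and $\sum_{m\ge2}mw_m\le2w_2(1+N_{\max})$. The measured $D$ then differs from its balanced value at $\eta=\alpha$ by at most $4\epsilon+8\delta_1w_2(1+N_{\max})$. By Eq. (13), bisection in $h$ ends with

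$$|h-\alpha|\le\frac{256}{9\eta_0^6}\left[\frac{4\epsilon}{w_2}+8\delta_1(1+N_{\max})\right]+2^{-J}.$$

The errors of $h/t_s$ and $h/t_i$ are at most $(|h-\alpha|+\delta_1)/\eta_0$. It is thus sufficient to take $\epsilon/w_2$ and $2^{-J}$ proportional to $\delta$.

The procedure consists of $6J$ runs, say of $K_1$ pulses each. A run gives $L$ to within $\epsilon$ if its three no-count frequencies are accurate to $\epsilon q_0/6$. By Hoeffding's inequality, the probability that any run fails is at most $36J\exp(-K_1\epsilon^2q_0^2/18)$. Equating this to $\gamma$ gives Eq. (18).

For $M$ equal modes at fixed brightness, $w_2$ is of order $1/M$, so $K$ grows as $M^2/\delta^2$, apart from logarithms. This cost is unavoidable. *For $M\ge2$ and $\delta\le1/48$, there is a family of $M$-mode sources and backgrounds on which any procedure with accuracy $\delta$ and success probability $0.9$ needs*

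$$K\ge\frac{M^2}{5400\,\delta^2}\tag{19}$$

*pulses, even with adaptive attenuation and photon-number resolution.*

To construct it, take $\eta_s=\eta_i=\eta\in[1/2,1]$ and $M$ modes with $\lambda=1/(16M\eta^2)$. Let the background light in each channel consist of a thermal mode with one photoelectron on average and a Poissonian part with mean $(2-1/\eta)/16$. Throughout this family $q>1/7$, $N_k\le1/7$ and $w_2\ge1/(512M)$, so Eq. (18) applies with constants independent of $M$.

The groups with $m=1$ and the Poissonian backgrounds together give double, signal-only and idler-only events, each with mean $1/16$. The unattenuated photoelectron distribution $P$ therefore depends on $\eta$ only through

$$\nu_{jl}=\sum_{m\ge2}w_mB_m(j)B_m(l),$$

where $B_m$ is the binomial distribution for $m$ trials with probability $\eta$. Differentiation of the generating function gives

$$\partial_\eta P(n_s,n_i)=\sum_{j,l}\partial_\eta\nu_{jl}\,[P(n_s-j,n_i-l)-P(n_s,n_i)].$$

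Convolution with the thermal distributions $2^{-n-1}$ ensures that $P(n_s-j,n_i-l)\le2^{j+l}P(n_s,n_i)$. In addition, $|\partial_\eta w_m|\le4mw_m$ and $\sum_j|\partial_\eta B_m(j)|\le2m$. Since $4\lambda\le1/M$,

$$|\partial_\eta\ln P|\le\sum_{m\ge2}4^m\,8mw_m=8M\sum_{m\ge2}(4\lambda)^m\le\frac{16}{M}.\tag{20}$$

For two efficiencies separated by $3\delta$, the logarithmic likelihood ratio is thus bounded by $\Delta=48\delta/M\le1/2$. The relative entropy per pulse does not exceed the $\chi^2$ divergence, which is at most $(e^\Delta-1)^2\le3\Delta^2$. Attenuation and saturation can be imitated by processing the unattenuated counts, so they cannot increase it.

A successful procedure distinguishes the two efficiencies, which requires a total variation distance of at least $0.8$. Pinsker's inequality then gives $3K\Delta^2\ge1.28$, which is Eq. (19).

## 4. Analog and number-resolving detectors

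If the photoelectron numbers $n_s$ and $n_i$ are recorded, no attenuators are needed. Assume finite fourth moments, and define the factorial cumulants by

$$\ln\langle(1+s)^{n_s}(1+t)^{n_i}\rangle=\sum_{j,l}\kappa_{jl}\frac{s^jt^l}{j!\,l!}.$$

The backgrounds contribute functions of $s$ alone or $t$ alone. As in Eq. (7), the mixed derivative of the left-hand side is $\eta_s\eta_i\,g\big((1+\eta_ss)(1+\eta_it)\big)$. With $g'$ and $g''$ taken at $z=1$,

$$\kappa_{21}=\eta_s^2\eta_ig',\quad\kappa_{12}=\eta_s\eta_i^2g',\quad\kappa_{31}=\eta_s^3\eta_ig'',\quad\kappa_{13}=\eta_s\eta_i^3g'',\quad\kappa_{22}=\eta_s^2\eta_i^2(g''+g').$$

*For any pair statistics with $\kappa_{21}\ne0$ and any independent backgrounds, it follows that*

$$\eta_i=\frac{\kappa_{22}}{\kappa_{21}}-\frac{\kappa_{31}\kappa_{12}}{\kappa_{21}^2},\qquad\eta_s=\eta_i\,\frac{\kappa_{21}}{\kappa_{12}}.\tag{21}$$

The second relation is the counterpart of Geary's slope formula [15], and the first supplies the scale. For squeezed vacuum, $g'=\sum_mm^2(m-1)w_m>0$, so the condition always holds. Mixed factorial cumulants are linear combinations of mixed ordinary cumulants, so independent additive electronic noise also drops out.

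So far, each mode has been either matched or unmatched. A real aperture can also transmit modes partially and mix them. *For squeezed vacuum with arbitrary mode-dependent losses in both channels,*

$$\frac{\kappa_{22}-\sqrt{\kappa_{31}\kappa_{13}}}{\kappa_{21}}\le\eta_{\max},\tag{22}$$

*where $\eta_{\max}$ is the largest efficiency of the idler channel over all modes.* In the model of Section 2, the left-hand side equals $\eta_i$. Partial mismatch thus cannot make this expression overestimate the QE.

To prove Eq. (22), introduce the matrices $A_{jk}=\langle\hat a_k^\dagger\hat a_j\rangle$, $B_{jk}=\langle\hat b_j^\dagger\hat b_k\rangle$ and $C_{jk}=\langle\hat a_j\hat b_k\rangle$ of the detected signal and idler modes, with $C\ne0$. By Wick's theorem, the PDC part of the generating function is

$$\det\begin{pmatrix}1-sA&-sC\\-tC^\dagger&1-tB\end{pmatrix}^{-1}.$$

Expansion of its logarithm gives, with the Hilbert–Schmidt norm and $Q=C^\dagger C$,

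$$\kappa_{21}=2\,\mathrm{tr}(ACC^\dagger),\qquad\kappa_{31}=6\|AC\|^2,\qquad\kappa_{13}=6\|CB\|^2,$$

$$\kappa_{22}=4\,\mathrm{tr}(ACBC^\dagger)+2\,\mathrm{tr}\,Q^2.\tag{23}$$

The idler channel factors into a passive channel followed by a uniform transmission $\eta_{\max}$. Before that last loss, the second-moment matrix of $(\hat a,\hat b^\dagger)$ is nonnegative. Its blocks are $A$, $C/\sqrt{\eta_{\max}}$ and $B/\eta_{\max}+1$. Taking the Schur complement gives $A\ge C\tilde B^{-1}C^\dagger$, where $\tilde B=B+\eta_{\max}$. In the eigenbasis of $\tilde B$, with eigenvalues $\beta_j>0$,

$$\mathrm{tr}(AC\tilde BC^\dagger)\ge\mathrm{tr}(\tilde B^{-1}Q\tilde BQ)=\frac12\sum_{j,k}|Q_{jk}|^2\left(\frac{\beta_k}{\beta_j}+\frac{\beta_j}{\beta_k}\right)\ge\mathrm{tr}\,Q^2.$$

Hence $\kappa_{22}\le6\,\mathrm{tr}(ACBC^\dagger)+\eta_{\max}\kappa_{21}$. The Cauchy–Schwarz inequality $\mathrm{tr}(ACBC^\dagger)\le\|AC\|\,\|CB\|$ now yields Eq. (22).

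## 5. Comparison of the methods

The assumptions of the methods are collected below.

| Method | Detectors | Source | Independent background |
|---|---|---|---|
| Coincidences [1, 2] | single-photon | low flux | measured separately |
| Difference signal [6] | single-photon | Poissonian, low flux | measured separately |
| Joint statistics [8] | number-resolving | any pair statistics | measured separately |
| Histogram fit [9] | number-resolving | equal thermal modes | fitted as equal thermal modes |
| Attenuation scan [13] | single-photon | specified squeezed state | constant dark counts |
| Eq. (8) | single-photon | any except shifted Poissonian | arbitrary, unknown |
| Null method | single-photon | squeezed vacuum, any gain and spectrum | arbitrary, unknown |

Suppose that, after all separately measured noise has been subtracted, a fraction $\phi$ of the counts in each of two balanced channels still comes from unmatched modes. At low flux, both methods of Ref. [6] return $p_c/p_s=(1-\phi)\eta$. They agree with each other, so comparing them does not reveal this error. The null method returns $\eta$ for any $\phi<1$.

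The price is a longer acquisition. By first-order error propagation, the variance of $L$ measured with $K_1$ pulses is $V/K_1$, where

$$V=\frac1q-\frac1{q_s}-\frac1{q_i}+\frac{2q}{q_sq_i}-1.$$

For one Schmidt mode with $N$ photons and $b=\eta N$, the slope at the null is

$$D'(\eta)=-\frac{x^2y(y-x)(1-\eta x)\,b^2(b+\eta)}{[1+b(x\oplus x)]\,[1+b(x\oplus y)]\,[1+b(x\oplus x\oplus y)]}.$$

Take $\eta=1/2$, $N=4$ and a negligible background. Then $|D'|\approx0.0122$, and the four values of $V$ add up to about $2.03$. With $K$ pulses shared equally among the settings, the standard deviation of the second null is about $230/\sqrt K$, or $0.007$ for $10^9$ pulses. The coincidence method at $p_s=0.01$ has a statistical error of only $5/\sqrt K$. The attenuators must also be accurate: in this example, an error of $10^{-4}$ in the setting $x\oplus x$ shifts the null by $0.005$.

The null method is therefore suited to bright few-mode sources whose background cannot be measured separately. The pump must be stable, since its fluctuations would correlate the unmatched modes with the pairs. For a highly multimode source with a known background, Eq. (6) is the better choice.

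In conclusion, an unknown independent background prevents absolute twin-beam calibration only when the pair number is Poissonian up to a constant. For squeezed vacuum of any gain and any Schmidt spectrum, two null measurements give the QEs of two single-photon detectors, with the dead-time effect included exactly. At fixed brightness, the required number of pulses scales as $M^2/\delta^2$ up to logarithms, and no attenuation strategy or photon-number resolution improves this scaling. For analog detectors, four mixed cumulants give the same calibration in closed form.
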